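\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Law}{\mathcal L}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Priv}{\mathcal R^{\mathrm P}}
\newcommand{\Mon}{\mathcal P}
\newcommand{\Ev}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Privacy-Preserving Disclosure and Welfare\\ with Correlated Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform publishes information about several buyers, and a monopolist responds with an optimal mechanism. Kuwahara and Mikami (2026) show that requiring the signal to be independent of each buyer's value does not change the attainable surplus pairs, provided values are independent and monopoly prices are unique. We drop both assumptions. For every prior with a density and finite means, privacy-preserving signals attain the entire interior of the region attainable with unrestricted public or private signals. The boundary can be lost. When values are independent and monopoly pricing is inefficient for each buyer, nothing is lost if and only if each buyer's set of monopoly prices has Lebesgue measure zero.
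\end{abstract}

\section{Introduction}

A public signal can describe how buyers' values are related while saying nothing about any one of them. \citet{KM} show that such signals are enough to generate the whole surplus triangle of third-degree price discrimination. Their theorem assumes independent values and a unique monopoly price for each buyer, and they note that the triangle need not describe the attainable region when values are correlated. This paper asks whether privacy remains costless without those assumptions.

We keep their model. A monopolist with unlimited supply faces several buyers. A platform commits to a signal that must be independent of each buyer's value. The seller sees the signal and chooses an optimal Bayesian mechanism. Correlation changes this problem substantially. The seller can screen buyers with side bets on one another's reports, so disclosure can lower revenue as well as raise it. Any attempt to hide a signal also creates new correlation on which the seller can bet.

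Our main result is that privacy costs at most the boundary of the attainable region. It holds for every prior with finite means that has a density with respect to the product of its atomless marginals. The benchmark allows the platform to send arbitrary private messages as well as public ones. The proof replaces a given information structure by a random finite type space in which side bets give the seller almost nothing new. It then hides that type space in a signal which every buyer can decode. Privacy, incentive compatibility, and the seller's optimality all hold exactly.

The result is sharp. Exact equality of the two regions can fail even for independent values with densities: if a buyer's monopoly prices form a set of positive measure and all exclude some types, the buyer-optimal point is unattainable under privacy. Conversely, for independent values, the whole triangle is attainable whenever these sets are null, which weakens the uniqueness assumption of \citet{KM}. Finally, with atoms or without a density, even the closures of the two regions can differ.

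\subsection{Related literature}

The surplus triangle is due to \citet{BBM}. The privacy notion is the perfect sample privacy of \citet{RRG}, and \citet{SY} study signals that are independent of protected information more generally. The closest paper is \citet{KM}. We use its constructions in the proof of Theorem~\ref{thm:indep}, but not in the proof of Theorem~\ref{thm:main}.

\citet{KMY} work under the same assumption on the prior as we do. Building on the encryption idea of \citet{LS}, they show that every Bayes correlated equilibrium of a fixed finite-action game can be implemented with a privacy-preserving public signal. In our model the game is chosen after the signal, so preserving the incentives of one mechanism is not enough: no other mechanism may become more profitable. Theorem~\ref{thm:indep} shows that the exact analogue of their result is false here. Like their proof, our Proposition~\ref{prop:hide} sends a sequence of bits keyed to distant binary digits of the values. Its special case of two buyers and full disclosure is the independent-complement theorem of \citet{Sudakov}.

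The side bets that we must control are those of \citet{CM} and \citet{MR}. Lemma~\ref{lem:menu} adapts the duality and compactness approach to finite menus in \citet{MR} and \citet{LRS}. Lemma~\ref{lem:prefix} is a dual reduction in the sense of \citet{Myerson97} and \citet{BDa,BDb}, who reduce information structures to ordered signals and bound revenue by virtual values. In our version, buyers keep knowing their own values.

\section{Model}

\subsection{Environment}

There are $n\ge2$ buyers with unit demand and quasilinear utility. The seller has no costs and no supply constraint. The value profile $v\in[0,\infty)^n$ has law $\mu$, with marginals $F_i$ and finite means. Let $F=\bigotimes_iF_i$.

\begin{assumption}\label{ass}
Each $F_i$ is atomless, and $\mu$ has a density $f$ with respect to $F$.
\end{assumption}

Every prior with a Lebesgue density satisfies Assumption~\ref{ass}, as does every product of continuous distributions. We impose no continuity, boundedness, or positivity on $f$.

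\subsection{Information and timing}

The platform commits to an information structure, which draws a public signal $s$ and private messages $m_1,\ldots,m_n$ conditional on $v$. All spaces are standard Borel. Buyer $i$'s type is $\theta_i=(s,m_i,v_i)$. The structure is \emph{privacy-preserving} if it has no private messages and
\[
s\perp v_i\qquad(i=1,\ldots,n).
\]
The seller observes $s$ and then commits to a mechanism.

\subsection{Mechanisms and incentives}

A direct mechanism gives buyer $i$ an allocation probability $x_i$ and charges a transfer $t_i$. Both are measurable functions of $s$ and the buyers' reports. It is \emph{feasible} if truthful transfers are integrable and almost every type weakly prefers truth-telling, in conditional expectation, to every other report (IC) and to a payoff of zero (IR). Buyers report truthfully.

A feasible mechanism is \emph{seller-optimal} if it maximizes expected revenue. Since mechanisms can be pasted together across signals, this is equivalent to optimality given almost every $s$. Since supply is unlimited, it is also equivalent to maximizing the revenue from each buyer separately.

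\subsection{Welfare}

Let $u_i=\Exp[v_ix_i-t_i]$ and $\pi_i=\Exp[t_i]$. Consumer surplus is $u=\sum_iu_i$ and producer surplus is $\pi=\sum_i\pi_i$. Let $\Reg$ be the set of pairs $(u,\pi)$ generated by some information structure and some seller-optimal mechanism. Let $\Priv\subset\Reg$ be the set generated by privacy-preserving structures. Both sets are convex, because the platform can draw a structure independently of $v$ and announce its choice.

Write $\Mon_i$ for the set of maximizers of $p\Pr(v_i\ge p)$ and $r_i$ for the maximum. When $F_i$ is atomless, $\Mon_i$ is a nonempty compact subset of $(0,\infty)$. Put $\pi^*=\sum_ir_i$ and $w^*=\sum_i\Exp[v_i]$.

\section{The Attainable Region}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, every point of $\Reg$ is a limit of points of $\Priv$. Hence $\Reg$ and $\Priv$ have the same closure and the same relative interior.
\end{theorem}

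The second sentence follows from the first by convexity. The next theorem shows that the conclusion cannot be strengthened to $\Reg=\Priv$.

\begin{theorem}\label{thm:indep}
Suppose that values are independent and atomless.
\begin{enumerate}
\item[(a)] $\Reg=\{(u,\pi):u\ge0,\ \pi\ge\pi^*,\ u+\pi\le w^*\}$, and public signals attain every point of it.
\item[(b)] If every $\Mon_i$ has Lebesgue measure zero, then $\Priv=\Reg$, and posted prices suffice.
\item[(c)] If some $\Mon_i$ has positive Lebesgue measure and does not contain the lowest point of the support of $F_i$, then $(w^*-\pi^*,\pi^*)\notin\Priv$.
\end{enumerate}
\end{theorem}

Thus, if no buyer's lowest value is a monopoly price, $\Priv=\Reg$ if and only if every $\Mon_i$ is null. For an instance of (c), let $\Pr(v_i\ge p)$ equal $1-p/2$ on $[0,1]$, $1/(2p)$ on $[1,2]$, and $1/p^2$ above $2$, so that $\Mon_i=[1,2]$. Appendix~\ref{app:indep} proves Theorem~\ref{thm:indep}. The rest of this section proves Theorem~\ref{thm:main}.

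\subsection{Disclosure and optimal mechanisms}

We first identify a class of public signals that can be hidden at no cost. An \emph{array signal} is a pair $\omega=(k,a)$ with the following structure.
\begin{itemize}
\item The index $k$ takes finitely many values. It specifies disjoint finite type sets $J_1^k,\ldots,J_n^k$, with union $J^k$, and a distribution $\nu^k$ on $\prod_iJ_i^k$ whose marginals $\nu_i^k$ have full support.
\item Given $k$, the array $a=(a_j)_{j\in J^k}$ has a density with respect to the product measure under which $a_j\sim F_i$ for $j\in J_i^k$.
\item Given $\omega$, a profile $(j_1,\ldots,j_n)$ is drawn from $\nu^k$, and $v_i=a_{j_i}$. The resulting law of $v$ is $\mu$.
\end{itemize}
The entries of $a$ are almost surely distinct, so a buyer who knows $\omega$ and $v_i$ knows $j_i$.

Given $\omega$, the seller faces a feasible and bounded finite linear program. Once an optimal allocation is fixed, the transfers solve a program whose objective and constraint matrix depend only on $k$ and whose right-hand side is bounded by $\max_ja_j$. Optimal transfers can therefore be bounded by a constant times $\max_ja_j$, which is integrable. The optimal mechanisms obeying this bound form a compact-valued semialgebraic correspondence in $a$. A measurable selection gives a seller-optimal mechanism for the public signal $\omega$.

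\begin{proposition}\label{prop:hide}
Every surplus pair generated by publishing an array signal belongs to $\Priv$.
\end{proposition}

\begin{proof}
We draw from $\omega$ a privacy-preserving signal $s$ such that each pair $(s,v_i)$ determines $\omega$.

\textit{One bit.} For this step and the next, apply $F_i$ to buyer $i$'s entries. Each $v_i$ is then uniform, and $\omega$ has a density on $\Omega=\bigsqcup_k\{k\}\times[0,1)^{J^k}$. For an integrable function $d$ on $\Omega$, define
\[
(M_id)(x)=\sum_k\sum_{j\in J_i^k}\nu_i^k(j)\int d(k,a)\big|_{a_j=x}\,da_{-j}.
\]
If $\omega$ has density $g$, then $v_i$ has density $M_ig$. Call $g$ \emph{balanced} if $M_ig=1$ for all $i$. For the indicator $\phi$ of a dyadic box in $\Omega$, the expected conditional variance of $\phi$ given $v_i$ is
\[
D_i(g,\phi)=\int M_i(\phi g)\,[1-M_i(\phi g)]\,dx.
\]

Fix a balanced $g$, a buyer $i$, and $\phi$. Let $N=\max_k|J^k|$. For $j\in J_i^k$, write $y=(k,j,a_{-j})$ and $b(x,y)=\nu_i^k(j)g(k,a)|_{a_j=x}$. Integrals in $y$ include the sums over $k$ and $j$, so $\int b(x,y)\,dy=1$.

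Let $x'$ be $x$ with its $h$th binary digit flipped, and let $\varsigma(x)=\pm1$ according to that digit. Put $b_h(x,y)=\min\{b(x,y),b(x',y)\}$. The flip preserves measure and moves points by $2^{-h}$, so $b_h\to b$ in $L^1$. For large $h$, flipping digit $h$ of any coordinate leaves $\phi$ unchanged. Define $\alpha_1(x)=\int\phi b_h\,dy$, $\alpha_0(x)=\int(1-\phi)b_h\,dy$, and
\[
d(k,a)=\frac1N\sum_{j\in J_i^k}\varsigma(a_j)\,\frac{b_h(a_j,(k,j,a_{-j}))}{\nu_i^k(j)}\,\big[\phi\,\alpha_0(a_j)-(1-\phi)\,\alpha_1(a_j)\big].
\]
Then $|d|\le g$. The $j$th summand changes sign when digit $h$ of $a_j$ is flipped, and so does its product with $\phi$. Both integrate to zero over $a_j$, so they affect the operators $M_l$ only through the term indexed by $j$. It follows that
\[
M_ld=0\quad\text{for all }l,\qquad M_i(\phi d)=\varsigma\,\alpha_0\alpha_1/N.
\]
Since $\int\alpha_0\alpha_1\to D_i(g,\phi)$, we can choose $h$ with $\int\alpha_0\alpha_1\ge D_i(g,\phi)/2$.

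Draw a bit that equals $\pm$ with probability $(1\pm d/g)/2$ given $\omega$. The posterior densities $g\pm d$ are equally likely and balanced. For every buyer $l$ and indicator $\phi'$,
\[
\tfrac12D_l(g+d,\phi')+\tfrac12D_l(g-d,\phi')=D_l(g,\phi')-\int M_l(\phi'd)^2\,dx.
\]
Thus no expected variance increases, and the one for $(i,\phi)$ falls by at least $D_i(g,\phi)^2/(4N^2)$.

\textit{Iteration.} Repeat this step on the current posterior, following a schedule that visits each of the countably many pairs $(i,\phi)$ infinitely often. Let $s$ be the sequence of bits. All finite-stage posteriors are balanced, so $s\perp v_i$. By Jensen's inequality, each visit to $(i,\phi)$ lowers its expected variance $\bar D$ by at least $\bar D^2/(4N^2)$. Hence $\bar D\to0$. Every $\phi(\omega)$, and therefore $\omega$ itself, is almost surely a function of $(s,v_i)$.

\textit{Optimality.} The signal $s$ is independent of $v$ given $\omega$. So buyer $i$'s belief given $(s,v_i)$ is her belief given $(\omega,v_i)$. To serve buyer $i$, the seller decodes $\omega$ from $s$ and another buyer's report and runs the given optimal mechanism for $\omega$. If some report is not in the decoded array, buyer $i$ receives and pays nothing. This mechanism is feasible and generates the given surplus pair.

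Now take any feasible mechanism under $s$. For almost every $(s,\omega)$, each entry of the array has positive conditional probability. Each entry is therefore a type that satisfies IC and IR and holds the belief prescribed by $\nu^k$. Restricted to the array, the mechanism is feasible for the finite program, so it earns no more than that program's value.
\end{proof}

\subsection{Finite menus and finite type spaces}

Fix an information structure and a seller-optimal mechanism, with payoffs $(u_i,\pi_i)$. When discussing buyer $i$, write $\theta=\theta_i$, $v=v_i$, and $w=\theta_{-i}$, and let $\beta_\theta$ denote expectation over $w$ given $\theta$.

A \emph{contract} $c=(x,t)$ is a pair of measurable functions of $w$, with $x\in[0,1]$ and $t$ bounded. It gives type $\theta$ the payoff $u_\theta(c)=\beta_\theta(vx-t)$. A \emph{menu} is a finite set of contracts that contains $(0,0)$. Letting each type take a best contract is a feasible mechanism, so no menu earns more than $\pi_i$. An \emph{assignment} gives each type some contract from the menu. Its \emph{regret} is the expected gain from switching to a best contract.

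The first lemma is the familiar discounting argument; see \citet{MP}.

\begin{lemma}\label{lem:discount}
Suppose that an assignment has expected payoff $U$, expected payment $\Pi$, and regret at most $\eta^2<1$. Multiply all transfers by $1-\eta$ and let each type take a best contract. Then the expected payment is at least $(1-\eta)(\Pi-\eta)$, and the expected payoff lies between $(1-\eta)U$ and $(1-\eta)(U+\eta^2)+\eta\Exp[v]$.
\end{lemma}

\begin{proof}
The discounted payoff from $c$ is $u_\theta(c)+\eta\beta_\theta(t)=(1-\eta)u_\theta(c)+\eta v\beta_\theta(x)$. The second expression gives the payoff bounds. By the first, a type who switches lowers $\beta_\theta(t)$ by at most her regret divided by $\eta$.
\end{proof}

A system of \emph{labels} is a finite measurable partition of each buyer's type space.

\begin{lemma}\label{lem:menu}
For every $\varepsilon>0$ there are labels and, for each buyer $i$, a menu and an assignment with the following properties. The contracts depend only on the other buyers' labels, and the assignment depends only on buyer $i$'s label. The regret is at most $\varepsilon$, the expected payoff is within $\varepsilon$ of $u_i$, and the expected payment is at least $\pi_i-\varepsilon$.
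\end{lemma}

Telling buyers only their labels could expose them to new side bets. The next lemma adds enough information to prevent this. For an integer $L\ge2$, put $H_\ell=L+1-\ell$, so that $H_{L+1}=0$.

\begin{lemma}\label{lem:prefix}
Fix labels, and let $\bar v_i$ be a function of buyer $i$'s label with $\Exp|v_i-\bar v_i|\le\delta$. One can draw from each $\theta_i$, independently across buyers, a string of labels $z_i$ ending in the label of $\theta_i$, such that:
\begin{enumerate}
\item[(a)] The profile $(z_1,\ldots,z_n)$ can be represented as $(X^1_{\le T_1},\ldots,X^n_{\le T_n})$. Here $X=(X^i)_i$ is a random profile of strings of length $L$, and the levels $T_i$ are uniform on $\{1,\ldots,L\}$ and independent of one another and of $X$.
\item[(b)] For each $i$, put $\bar V_\ell=\bar v_i(X^i_\ell)$ and
\[
B_\ell=\Exp\Big[\big(\Exp[H_\ell\bar V_\ell-H_{\ell+1}\bar V_{\ell+1}\mid X^i_{\le\ell},z_{-i}]\big)^+\Big].
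\]
Then $\frac1L\sum_{\ell=1}^LB_\ell\le\pi_i+L^{-1/2}+\Exp[(v_i-\sqrt L)^+]+L\delta$.
\end{enumerate}
\end{lemma}

The quantity inside $B_\ell$ is a virtual value. The error in (b) does not depend on the number of labels, which is what allows us to handle arbitrary densities. Appendix~\ref{app:lemmas} proves Lemmas~\ref{lem:menu} and~\ref{lem:prefix}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Fix $(u,\pi)\in\Reg$ and a structure and mechanism that generate it. Nearly optimal mechanisms can give very different consumer surplus, so approximating revenue is not enough. We build two array signals, indexed by a sign $\sigma\in\{+1,-1\}$. One tilts the seller toward higher consumer surplus and the other toward lower.

\textit{Parameters.} Fix $\sigma$ and $\rho\in(0,1/2)$. Given $\varepsilon>0$, take the menus of Lemma~\ref{lem:menu}, and let $K$ bound their transfers. Choose $L$ with $L^{-1/2}+\Exp[(v_i-\sqrt L)^+]\le\varepsilon$ for all $i$. Last, choose $\delta>0$ sufficiently small given $\varepsilon$, $K$, and $L$. We write $o(1)$ for a quantity that vanishes as $\varepsilon\to0$ with $\rho$ fixed.

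Partition each buyer's values into finitely many cells of positive probability. Let $\bar f$ be the $F$-average of $f$ on each product of cells, and let $\bar v_i$ be the mean of $v_i$ on its cell. By martingale convergence, the cells can be chosen so that
\[
\int|f-\bar f|\,dF\le\delta^2,\qquad\Exp|v_i-\bar v_i|\le\delta.
\]
Refine the labels so that they determine the cells, and apply Lemma~\ref{lem:prefix}.

\textit{Flags and passwords.} Choose $q_0,\ldots,q_L\in[1-\rho,1]$ with
\begin{equation}\label{eq:q}
q_{\ell-1}-q_\ell=\sigma\rho^2H_\ell^{-1}\,\one\{H_\ell>\rho L\}\qquad(\ell=1,\ldots,L).
\end{equation}
This is possible because the absolute differences sum to at most $\rho$. Given $T_i=\ell$, buyer $i$ is \emph{regular} ($e_i=0$) with probability $q_\ell$ and \emph{flagged} ($e_i=1$) otherwise, independently of everything else. Draw independent fair bits $y_{i,0}$ and $y_{i,1}$. With indices modulo $n$, buyer $i$'s \emph{extended type} is
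\[
\tau_i=(z_i,\ e_i,\ y_{i,e_i},\ y_{i-1,0},\ y_{i-1,1}).
\]
Thus buyer $i$ knows only the password of her own group, while buyer $i+1$ knows both of buyer $i$'s passwords.

\textit{The array signal.} For every possible extended type $\tau$ of buyer $i$, independently draw a value $A(\tau)$ from $F_i$ conditioned on the cell of its last label. The profile $(A(\tau_i))_i$ has density $\bar f$ with respect to $F$. We now trim this density so that it lies below $f$.

Call $X$ \emph{good for $A$} if $f\ge(1-\delta)\bar f$ at $(A(\tau_i'))_i$ for every profile $\tau'$ of extended types whose strings are prefixes of the $X^i$. Let $\Ev$ be the event that $X$ is good for $A$ and an independent coin with success probability $1-\delta$ succeeds. There are at most $16$ extended types per string, and $\int\bar f\,\one\{f<(1-\delta)\bar f\}\,dF\le\delta$. A union bound gives
\[
\Pr(\Ev^c)\le\delta+(16L)^n\delta.
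\]
On $\Ev$, set $v=(A(\tau_i))_i$. This part of the law of $v$ has density at most $(1-\delta)\bar f\,\one\{f\ge(1-\delta)\bar f\}\le f$. On $\Ev^c$, draw $v$ from the normalized remainder of $\mu$. Then $v\sim\mu$.

On $\Ev^c$, the signal $\omega$ discloses $v$, which is an array with one type per buyer. On $\Ev$, it discloses the set $k$ of profiles $X$ that are good for $A$, together with the values of the extended types that remain possible. Given $A$ and $\Ev$, the law of $X$ is its prior conditioned on $k$. So the law of the extended types depends only on $k$, and $\omega$ is an array signal. Choose a seller-optimal mechanism for it. By Proposition~\ref{prop:hide}, the resulting pair $(u^\sigma,\pi^\sigma)$ lies in $\Priv$.

Fix buyer $i$. On $\Ev$, the seller can fine her heavily if her reported password differs from the one reported by buyer $i+1$. A truthful buyer never pays the fine, and a buyer who claims the wrong group pays it with probability $1/2$. Any two mechanisms that satisfy IC and IR within the two groups can therefore be combined. It follows that the optimal mechanism is optimal within each group.

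\textit{An inequality for each level.} Let $\tau^\ell=(X^i_{\le\ell},0,y_{i,0},y_{i-1,0},y_{i-1,1})$ be the type that buyer $i$ would have if she were regular and at level $\ell$. Put $V_\ell=A(\tau^\ell)$, and note that $V_{T_i}\sim F_i$. Consider any mechanism with integrable transfers that satisfies IC and IR among regular types. Let $x_\ell$ and $t_\ell$ be its allocation and transfer when $\tau^\ell$ is reported against $\tau_{-i}$. Define
\[
W_\ell=\Exp[V_\ell x_\ell\one_\Ev],\qquad U_\ell=W_\ell-\Exp[t_\ell\one_\Ev]\ge0,\qquad W_0=U_0=0.
\]
For a sequence $Y$, write $\av Y=\frac1L\sum_{\ell=0}^LY_\ell$. The pair $(T_i,e_i)$ is independent of $(A,X,y,\tau_{-i},\Ev)$. Hence regular types generate total surplus $\av{qW}$ and consumer surplus $\av{qU}$.

Type $\tau^{\ell+1}$ can report $\tau^\ell$, so $U_{\ell+1}-U_\ell\ge\Exp[(V_{\ell+1}-V_\ell)x_\ell\one_\Ev]$. For $1\le\ell\le L$, this gives
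\begin{equation}\label{eq:level}
W_\ell-H_{\ell+1}(U_{\ell+1}-U_\ell)\le\Exp\big[x_\ell(H_\ell V_\ell-H_{\ell+1}V_{\ell+1})\one_\Ev\big]\le B_\ell+\varepsilon.
\end{equation}
To verify the second inequality, note that on $\Ev$ the allocation $x_\ell$ is a $[0,1]$-valued function of $(A,\tau^\ell,\tau_{-i})$, and extend this function arbitrarily. Replacing $V$ by $\bar V$ costs at most $2L^2\delta$. Deleting $\one_\Ev$ costs an amount that vanishes with $\delta$, because conditional expectations of $v_i$ are uniformly integrable. Finally, $(A,y,e_{-i})$ is independent of $X$ given $(X^i_{\le\ell},z_{-i})$, so what remains is at most $B_\ell$.

Put $b_\ell=B_\ell+\varepsilon$ for $\ell\ge1$ and $b_0=0$. By Lemma~\ref{lem:prefix}, $\av b\le\pi_i+o(1)$. Define the slack
\[
G_\ell=b_\ell-W_\ell+H_{\ell+1}(U_{\ell+1}-U_\ell)\qquad(\ell=0,\ldots,L).
\]
It is nonnegative by \eqref{eq:level} and IR. For $\ell\ge1$ we have $W_\ell-U_\ell=b_\ell-G_\ell+H_{\ell+1}U_{\ell+1}-H_\ell U_\ell$, and $G_0=H_1U_1$. Summing by parts and using \eqref{eq:q} yields
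\begin{align}
\av{W-U}&=\av b-\av G,\label{eq:plain}\\
\av{q(W-U)}&=\av{qb}-\av{qG}+\sigma\rho^2U^*,\label{eq:tilt}
\end{align}
where $U^*=\frac1L\sum_{\ell:H_\ell>\rho L}U_\ell$. The last term of \eqref{eq:tilt} is the desired tilt.

The levels omitted from $U^*$ matter little. Indeed, $U_\ell\le\sum_{h<\ell}(G_h+W_h)/H_{h+1}$, and at most $\min\{H_{h+1},\rho L\}$ omitted levels exceed $h$. Thus
\[
\av U-U^*\le\frac1L\sum_{h=0}^{L-1}(G_h+W_h)\min\{1,\rho L/H_{h+1}\}.
\]
The minimum is at most $\sqrt\rho$ except on a fraction at most $\sqrt\rho$ of the levels. Hence
\begin{equation}\label{eq:top}
0\le\av U-U^*\le\av G+\chi(\rho),\qquad
\chi(\rho)\coloneqq\sqrt\rho\,\Exp[v_i]+\int_{1-\sqrt\rho}^1F_i^{-1}(p)\,dp.
\end{equation}
Note that $\chi(\rho)\to0$ as $\rho\to0$.

\textit{A reference mechanism.} Assign to $\tau^{T_i}$ the contract that Lemma~\ref{lem:menu} assigns to its last label. Knowing only $z_i$ rather than $\theta_i$ cannot increase regret. The array and the passwords are independent of $(X,T)$, so they add no information about labels. Replacing $v_i$ by $\bar v_i$ and then by $V_{T_i}$ changes expected payoffs by at most $2\delta$. Restricting to $\Ev$ changes expected payoffs and payments by at most $\Exp[(V_{T_i}+K)\one_{\Ev^c}]=o(1)$. These bounds also hold for the payoff from a best contract, so the regret is $o(1)$.

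Lemma~\ref{lem:discount}, whose proof applies to any measure of mass at most one, now gives a mechanism that satisfies IC and IR among regular types and has
\[
\av{W^0-U^0}\ge\pi_i-o(1),\qquad\av{U^0}=u_i+o(1).
\]
By \eqref{eq:plain}, $\av{G^0}=o(1)$ and $\av b=\pi_i+o(1)$.

\textit{The optimal mechanism.} From now on, $W$, $U$, and $G$ refer to the optimal mechanism. It earns at least as much from regular types as the reference mechanism does. By \eqref{eq:tilt},
\begin{equation}\label{eq:compare}
(1-\rho)\av G\le\av{G^0}+\sigma\rho^2(U^*-U^{0*}).
\end{equation}
In particular, $\sigma(U^*-U^{0*})\ge-o(1)$. By \eqref{eq:plain}, $\av U\le\Exp[v_i]+\av G$, and likewise for the reference mechanism. Substituting these bounds in \eqref{eq:compare} gives $\av G\le4\rho^2\Exp[v_i]+o(1)$. Equations \eqref{eq:plain} and \eqref{eq:top} then imply
\[
\av{W-U}=\pi_i+O(\rho^2)+o(1),\qquad
\sigma\big(\av U-u_i\big)\ge-\chi(\rho)-O(\rho^2)-o(1),
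\]
where the implied constants depend only on $\Exp[v_i]$.

Inserting the weights $q$ changes $\av W$ and $\av U$ by $O(\rho)+o(1)$. Among flagged types, revenue and consumer surplus are nonnegative and sum to at most $\rho\Exp[v_i]$. On $\Ev^c$, consumer surplus is zero and revenue is $o(1)$.

\textit{Mixing the two signals.} Sum over buyers. For any $\gamma>0$, choosing first $\rho$ and then $\varepsilon$ small gives points of $\Priv$ with
\[
|\pi^{\pm1}-\pi|\le\gamma,\qquad u^{+1}\ge u-\gamma,\qquad u^{-1}\le u+\gamma.
\]
Some convex combination of them lies within $\gamma$ of $(u,\pi)$ in each coordinate.
\end{proof}

\section{Discussion}

Under correlation, a signal that reveals nothing about any buyer can lower the seller's revenue. Let the prior be an equal mixture of the uniform distributions on $[0,2]^n$ and $[1,2]^n$. The price $1$ is a monopoly price in both components and guarantees $\pi^*=3n/4$. Disclosing the component and applying Theorem~\ref{thm:indep}(a) shows that $\Reg$ is the usual triangle. Without disclosure, the seller can earn more than $\pi^*$ by offering types below $1$ a discount, protected by a side bet that higher types reject. By Theorem~\ref{thm:main}, privacy-preserving signals can remove almost all of this gain and attain every interior point of the triangle.

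Neither part of Assumption~\ref{ass} can be dropped. For atoms, let values be independent and equally likely to be $1$ or $3$. Given a privacy-preserving signal, a buyer's two types either hold the same belief or hold different beliefs. In the first case, the seller's only optimal outcome is that of the price $3$. In the second, a side bet extracts the full surplus. So $u=0$ throughout $\Priv$, whereas the segmentation of \citet{BBM} gives $u=n/2$.

For absolute continuity, let $n=2$, let $v_1$ be uniform on $[0,1)$, and let $v_2=2v_1\bmod1$. Both marginals are atomless, but a signal independent of $v_1$ is independent of $v$. Given $v_2$, buyer 1's two possible types hold the same belief, so the seller earns at most $(v_2+1)/4$ from her. Hence $\pi\le w^*-1/8$ throughout $\Priv$, whereas full disclosure gives $\pi=w^*$.

Our results have limits. Theorem~\ref{thm:main} compares the two regions but gives no closed form for them under correlation, and its mechanisms need not be posted prices. Theorem~\ref{thm:indep} does not decide whether the whole boundary is attainable when some $\Mon_i$ has positive measure and every such $\Mon_i$ contains the buyer's lowest value.

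\appendix

\section{Proofs of the Finite Reductions}\label{app:lemmas}

Both proofs use the minimax theorem of \citet{Fan} in the following form. Let $\Lambda$ be a real function on the product of a compact convex set and a convex set. If $\Lambda$ is affine in each argument and continuous in the first, then $\min\sup\Lambda=\sup\min\Lambda$, with the minimum taken over the compact set. Likewise, $\max\inf\Lambda=\inf\max\Lambda$.

\subsection{A finite menu}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
\textit{Truncate the rewards.} Fix $i$. Let $U(\theta)$ and $\Pi(\theta)$ be the interim payoff and payment in the given mechanism. Let $(x_\theta,t_\theta)$ be the functions of $w$ obtained by submitting the report of type $\theta$, with $s$ read from $w$. Choose $K$ so that $\gamma(\theta)=\beta_\theta((-t_\theta-K)^+)$ has mean at most $\varepsilon$.

Identify the spaces of $\theta$ and $w$ with Borel subsets of $[0,1]$. By Lusin's theorem, there is a compact set $C$ of types on which IC and IR hold, $t_\theta$ is $\beta_\theta$-integrable, and $(v,\beta_\theta,U,\Pi,\gamma)$ is continuous, with beliefs in the weak topology. We can also require
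\[
\Exp[(v+K+U+|\Pi|)\one\{\theta\notin C\}]\le\varepsilon.
\]

\textit{Find a continuous contract.} Fix $\theta'\in C$. We claim that some continuous contract $c=(x,t)$ with $t\ge-K$ makes all of the following quantities smaller than $\varepsilon$:
\begin{equation}\label{eq:three}
u_\theta(c)-U(\theta)\ \ (\theta\in C),\qquad
U(\theta')-\gamma(\theta')-u_{\theta'}(c),\qquad
\Pi(\theta')-\beta_{\theta'}(t).
\end{equation}
The pair $(x_{\theta'},\max\{t_{\theta'},-K\})$ makes them all nonpositive, although it may be unbounded and discontinuous. Take any probability measure $\lambda$ on the compact set that indexes \eqref{eq:three}. By monotone convergence, capping the transfer at a high level keeps the $\lambda$-average below $\varepsilon/4$. Approximate the capped pair in $L^1(\beta_{\theta'}+\int_C\beta_\theta\,d\lambda)$ by continuous functions with the same bounds. This gives a continuous contract whose $\lambda$-average is below $\varepsilon/2$. The claim follows from the minimax theorem.

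\textit{Cover and discretize.} By continuity, the last two bounds in \eqref{eq:three} remain valid for the same contract when $\theta'$ is replaced by any nearby type in $C$. Take a finite subcover, and assign contracts to types in $C$ accordingly. Assign $(0,0)$ outside $C$. A type in $C$ has regret at most $\gamma+2\varepsilon$, payoff within $\gamma+\varepsilon$ of $U$, and payment at least $\Pi-\varepsilon$. A type outside $C$ has regret at most $v+K$. All three expected errors are therefore at most $4\varepsilon$.

Do this for every buyer. Choose increasingly fine labels that determine the assignments and generate the Borel sets. Replace each contract by its conditional expectation given the other buyers' labels. These converge boundedly and almost surely, so the payoffs and payments of the finitely many contracts converge in $L^1$. Rescaling $\varepsilon$ completes the proof.
\end{proof}

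\subsection{A finite type space with little additional revenue}

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
Fix $i$. Let $Z$ be the finite set of strings of her labels with lengths $1,\ldots,L$. For $z\in Z$ of length $\ell$, let $z^-$ be $z$ without its last entry. Given contracts $c=(c_z)_{z\in Z}$, set $c_\varnothing=(0,0)$ and
\[
\Gamma(\theta,z)=\beta_\theta(t_z)+H_\ell\,[u_\theta(c_z)-u_\theta(c_{z^-})].
\]
Let $\kappa$ range over kernels that send each $\theta$ to strings ending in its label. These form a weak* compact convex set. The function $\Lambda(\kappa,c)=\Exp\sum_z\kappa(z\mid\theta)\Gamma(\theta,z)$ is affine in each argument and continuous in $\kappa$.

\textit{Bound $\Lambda$ for fixed contracts.} Put $\eta=L^{-1/2}$ and $d_\ell=\eta\ell/H_\ell$. For a string $z$ of length $\ell\in\{0,\ldots,L\}$, define
\[
\hat c_z=\Big(x_z,\ \frac{H_{\ell+1}}{H_\ell}\,t_z+d_\ell\Big),
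\qquad\text{so that}\qquad
u_\theta(\hat c_z)=u_\theta(c_z)+\frac{\beta_\theta(t_z)}{H_\ell}-d_\ell.
\]
Offer the menu of all $\hat c_z$ with length at most $L-1$. It contains $\hat c_\varnothing=(0,0)$. Suppose that type $\theta$ chooses the string $y$, of length $\ell-1$, and let $z$ be $y$ followed by her label. Since $H_\ell(d_\ell-d_{\ell-1})=\eta+d_{\ell-1}$,
\[
\Gamma(\theta,z)=H_\ell\,[u_\theta(\hat c_z)-u_\theta(\hat c_y)]+\eta+\Big[\frac{H_\ell}{H_{\ell-1}}\beta_\theta(t_y)+d_{\ell-1}\Big].
\]
The last bracket is her payment for $\hat c_y$, whose mean is at most $\pi_i$. If $\ell<L$, the first term is nonpositive because $\hat c_z$ is on the menu. If $\ell=L$, it is at most $v-\sqrt L$, because $H_L=1$, $\hat c_z=(x_z,\sqrt L)$, and $u_\theta(\hat c_y)\ge0$. Thus for every $c$ some kernel satisfies
\begin{equation}\label{eq:lagr}
\Lambda(\kappa,c)\le\pi_i+L^{-1/2}+\Exp[(v_i-\sqrt L)^+].
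\end{equation}
By the minimax theorem, a single kernel satisfies \eqref{eq:lagr} for all $c$. Use it to draw $z_i$, and do the same for every buyer.

\textit{Obtain the representation.} Let $Q_z$ be the measure $\Pr(z_i=z,\ w\in\cdot)$. For $z$ of length $\ell<L$, the transfer $t_z$ enters $\Lambda$ through its integral against
\[
H_{\ell+1}\Big(\sum_{z':(z')^-=z}Q_{z'}-Q_z\Big).
\]
Since $t_z$ is an arbitrary bounded function, \eqref{eq:lagr} forces this measure to vanish. The strings $z_{-i}$ are drawn from $w$ alone, so the joint probabilities of $(z_1,\ldots,z_n)$ satisfy the same identity in coordinate $i$. This holds for every $i$. Hence the measure on each vector of lengths is the corresponding prefix marginal of the measure on lengths $(L,\ldots,L)$. Each of these $L^n$ measures has mass $L^{-n}$. Normalizing the last one defines $X$ and proves (a).

\textit{Bound the virtual values.} Let $\xi(z,z_{-i})$ be the indicator that the conditional expectation in the definition of $B_\ell$ is positive. Apply \eqref{eq:lagr} with $t_z=0$ and $x_z(w)=\Exp[\xi(z,z_{-i})\mid w]$. Replacing $v_i$ by $\bar v_i$ changes $\Lambda$ by at most $L\delta$. With $\xi_\ell=\xi(X^i_{\le\ell},z_{-i})$ and $\xi_0=0$, the resulting expression is
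\[
\frac1L\sum_{\ell=1}^LH_\ell\,\Exp[\bar V_\ell(\xi_\ell-\xi_{\ell-1})]
=\frac1L\sum_{\ell=1}^L\Exp[\xi_\ell(H_\ell\bar V_\ell-H_{\ell+1}\bar V_{\ell+1})]
=\frac1L\sum_{\ell=1}^LB_\ell.
\]
This proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:indep}}\label{app:indep}

\subsection{Attaining the triangle}

A \emph{key} is a measurable function of one buyer's value that is uniform on $[0,1)$. We call the conditional distributions given the key its \emph{segments}. We use the following results of \citet{KM}.
\begin{itemize}
\item Their Lemmas 2 and 3 concern an atomless distribution with finite mean, monopoly revenue $r$, and a unique monopoly price. Each gives a key with countably supported segments, and a measurable choice of monopoly price in almost every segment, with expected revenue $r$. In Lemma 2 the price is the segment's largest atom. In Lemma 3 it is no larger than any atom.
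\item Their Proposition 1 concerns independent buyers who have keys with countably supported segments and measurable monopoly prices. The sum of the keys modulo one is privacy-preserving. It is seller-optimal to decode each key from the other buyers' reports and post the price for that segment. The proof does not use uniqueness of the monopoly price.
\end{itemize}

\begin{proof}[Proof of parts (a) and (b)]
Posting the prior monopoly prices is always feasible, so $\Reg$ lies in the triangle. By convexity, it suffices to attain the three vertices. Work with one buyer and drop her index, so that $F$ now denotes her CDF. The key $F(v)$ yields full extraction.

\textit{A neutral key.} Suppose first that $\Mon$ is null. Then $F$ gives it no mass, because $F(p)=1-r/p$ on $\Mon$. On each compact subset of $(0,\infty)\setminus\Mon$, revenue is bounded away from $r$. Up to countably many points, this open set can therefore be partitioned into intervals $(\alpha,\alpha')$ with $\alpha'[1-F(\alpha)]\le r$. Following Lemma A1 of \citet{KM}, let $\eta$ be the rank of $v$ within its interval. Each segment has one atom in each interval of positive mass, carrying that mass. Hence:
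\begin{quote}
$\eta$ is uniform, no price earns more than $r$ given $\eta$, and $\eta$ is independent of the event $\{v\ge p\}$ for each $p\in\Mon$.
\end{quote}
If $\Mon$ is not null, let $\eta$ be an independent uniform variable. It has the same three properties.

\textit{Zero consumer surplus.} Let $p=\max\Mon$. The law of $v$ given $v\ge p$ has the unique monopoly price $p$ and monopoly revenue $p$. Use the key of Lemma 2 of \citet{KM} when $v\ge p$, and use $\eta$ when $v<p$. Every upper segment earns at least $p$, and they earn $p$ on average, so almost every one earns exactly $p$. In a combined segment, prices up to $p$ earn what they earn given $\eta$. Higher prices earn at most $p[1-F(p)]=r$, and the largest atom earns $r$. This gives the pair $(0,r)$.

\textit{Efficient trade.} Let $p=\min\Mon$ and $m=1-F(p)$. Replace the tail probability at each $p'\ge p$ by $m(p/p')^2$. The new distribution has the unique monopoly price $p$ and revenue $r$. Apply Lemma 3 of \citet{KM} to it, and let $m_k$ be the mass of $[p,\infty)$ in segment $k$. The price $p$ earns $r$ on average, so it is optimal in almost every segment. Thus $m_k>0$, and the selected price equals $pm_k\le p$.

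Return to the original distribution. Keep these keys for $v<p$. For $v\ge p$, use the key $\Psi^{-1}(\eta)$, where $\Psi(k)=\int_0^km_{k'}\,dk'/m$. The key remains uniform, and segment $k$ keeps its lower part and its upper mass $m_k$. Prices up to $p$ earn what they earned before. Higher prices earn at most $m_kr/m=pm_k$. So the selected price remains optimal and sells to everyone. This gives the pair $(\Exp[v]-r,r)$.

\textit{Combine the buyers.} If all keys, including the randomized ones, are published, values remain independent. Monopoly pricing in each segment is then optimal \citep{Myerson81}, which proves (a). If every $\Mon_i$ is null, the keys are functions of the values and have countably supported segments. Proposition 1 of \citet{KM} then proves (b).
\end{proof}

\subsection{Losing the buyer-optimal point}

\begin{proof}[Proof of part (c)]
Suppose that a privacy-preserving signal and a seller-optimal mechanism attain $(w^*-\pi^*,\pi^*)$. Then every buyer trades almost surely and pays her monopoly revenue in expectation. Take the buyer in the statement, drop her index, and write $(x,t)$ for her part of the mechanism. Let $w=(s,v_{-i})$ and $\bar p=\max\Mon$. Let $p^+\in\Mon$ be the essential supremum of $\Mon$ under Lebesgue measure.

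\textit{Beliefs at monopoly prices.} The seller could choose between $p,p'\in\Mon$ as a function of $w$. Each earns $r$ on average and no mechanism earns more, so $p\Pr(v\ge p\mid w)=p'\Pr(v\ge p'\mid w)$ almost surely. Hence $\Law(w\mid s,v\ge p)$ is the same for all $p\in\Mon$. Call it $\beta_s$.

Let $\xi(w)$ be bounded with $\beta_s(\xi)=0$, and put $b(s,v)=\Exp[\xi\mid s,v]$. By privacy and continuity in $p$, for almost every $s$ we have $\int_{[p,\infty)}b\,dF=0$ for all $p\in\Mon$. The measure $b\,dF$ therefore gives zero mass to every interval with endpoints in $\Mon$, including each gap of $\Mon$. It follows that $b=0$ almost surely on $\{v\in\Mon\}$.

\textit{Beliefs below $p^+$.} We claim that almost every type $v<p^+$ has belief $\beta_s$. Otherwise there are such a $\xi$, with $|\xi|\le1$, and a fee $\varphi>0$ for which $\Pr(v<p^+,\ vb>\varphi)>0$.

Fix $\varepsilon\le1/2$ and draw $p$ uniformly from $\Mon$. Consider the following procedure, and divide all its allocations and transfers by two. The buyer takes part in $(x,t)$. In addition, she selects one of three options:
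\begin{itemize}
\item nothing;
\item one more unit at price $p$;
\item a change of $\varepsilon\xi(w)\one\{x=1\}$ in her allocation, for a payment of $\varepsilon\varphi+2\varepsilon\bar p\,\one\{x<1\}$.
\end{itemize}
After division by two, allocations lie in $[0,1]$. For $v\le2\bar p$, the third option is worth at most $\varepsilon(vb-\varphi)$ under any report, with equality under the truthful report. For $v>2\bar p$, it is worse than the second option. The buyer therefore reports truthfully and takes the best of $0$, $v-p$, and $\varepsilon(vb-\varphi)$, buying in case of a tie. Averaging over $p$ gives a feasible direct mechanism.

A type $v\ge p$ forgoes the second option only if $v\notin\Mon$ and $v-p<2\varepsilon\bar p$. This event has probability at most
\[
\frac{2\varepsilon\bar p}{|\Mon|}\,\Pr\big(0<\operatorname{dist}(v,\Mon)\le2\varepsilon\bar p\big)=o(\varepsilon),
\]
where $|\Mon|$ is the Lebesgue measure of $\Mon$. Types with $v<p$ and $vb>\varphi$ pay $\varepsilon\varphi$, and their probability is positive and independent of $\varepsilon$. For small $\varepsilon$, revenue before division by two exceeds $2r$. This contradicts optimality and proves the claim.

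\textit{Conclusion.} Types below $p^+$ have belief $\beta_s$, and types above $p^+$ have belief $\beta_s$ on average. So $\Law(w\mid s)=\beta_s$. For almost every $(s,v_0)$ with $v_0<p^+$, the report $v_0$ yields the good $\beta_s$-almost surely, and its expected transfer under $\beta_s$ is at most $v_0$. Every type can make this report. Averaging these IC constraints shows that revenue given $s$ is at most $v_0$.

Let $v_0$ decrease to the lowest point $\underline v$ of the support. Then $r\le\underline v$. The price $\underline v$ earns $\underline v$, so $\underline v\in\Mon$, contrary to the hypothesis.
\end{proof}

\end{document}
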